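\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
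\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\pa}{\widehat{\pi}_1}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\title[Restricting stability conditions to arbitrary fibers]{Restricting Bridgeland stability conditions to arbitrary fibers over bases with large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be any morphism of complex projective schemes. We show that a stability condition $\sigma$ on $X$ restricts to the fiber over $y\in Y$, compatibly with stable objects, in the following cases:\\
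- $Y$ is finite over an abelian variety and $\sigma$ is arbitrary; this removes the isotriviality and smoothness hypotheses from a theorem of Cheng.\\
- $Y$ has large algebraic fundamental group and $\sigma$ lies anywhere in the distinguished component.\\
- $Y$ is smooth and not swept out by regular (respectively, algebraically simply connected) varieties, $y$ is very general, and $\sigma$ is arbitrary (respectively, in the distinguished component).\\
Where $f$ is not flat, the fiber is the derived one. Examples show that the derived structure is needed, and that the second statement fails outside the distinguished component.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland \cite{Bri07} attached to a triangulated category a complex manifold of stability conditions, each point of which selects a class of semistable objects. For a long time this manifold was not known to be nonempty for varieties of higher dimension. Li \cite{Li26} has now settled this for all smooth projective varieties. His construction extends to every projective scheme $X$, where it singles out a \emph{distinguished component} $\Stab^\dagger(X)$ \cite{LLL26}, and it satisfies the support property for the whole numerical Grothendieck group \cite{Che26}.

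Much less is known about functoriality. Li restricts a stability condition to a subvariety only after moving it towards the large volume limit. An earlier theorem of Cheng \cite[Theorem~1.7]{Che25} is of a different kind. If $f\colon X\to Y$ is a morphism of smooth projective varieties, $Y$ has finite Albanese morphism, and $f$ is isotrivial near a fiber, then \emph{every} stability condition on $X$ restricts to this fiber. Cheng starts from the restriction to the category of complexes supported on the fiber, which is due to \cite{LMP25}, and then uses the symmetries of a trivial family. Dutta and Vilches \cite{DV26}, adapting an argument of Kawatani, have treated smooth families of curves; they point out that this argument does not directly apply to nodal or cuspidal fibers.

For $f=\mathrm{id}$, the question is whether skyscraper sheaves are stable. This is so for all numerical stability conditions when the Albanese morphism is finite \cite{FLZ22}. For free quotients of such varieties it is so on a union of connected components \cite{Del23,DHL23}.

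In this paper we remove all hypotheses on $f$, and we replace the Albanese morphism by the algebraic fundamental group $\pa(Y)$.

\subsection{Main results}

We work over $\CC$. Let $f\colon X\to Y$ be a morphism of projective schemes with $Y$ connected, let $y\in f(X)$ be a closed point, and let $i\colon X_y\to X$ be the derived fiber. If $f$ is flat along $f^{-1}(y)$, then $X_y$ is the usual scheme-theoretic fiber, which may be singular, reducible or non-reduced. Let $\Stab_\Lambda(X)$ be the space of stability conditions on the bounded derived category $\D(X)$ with the support property for $v\colon \K(X)\to\Lambda$.

\begin{definition}\label{def:restricts}
A connected component $\Sigma\subset\Stab_\Lambda(X)$ \emph{restricts to $X_y$} if the following hold for every $\sigma=(\cP,Z)\in\Sigma$.
\begin{enumerate}
\item The pair $\sigma_y=(\cP_y,Z_y)$ given by
\[
\cP_y(\phi)=\{F\in\D(X_y)\mid i_*F\in\cP(\phi)\},\qquad Z_y=Z\circ i_*
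\]
is a stability condition, with the support property for the image $\Lambda_y$ of $v\circ i_*$.
\item The functor $i_*$ gives a bijection between isomorphism classes of $\sigma_y$-stable objects and isomorphism classes of $\sigma$-stable objects supported on $f^{-1}(y)$.
\end{enumerate}
\end{definition}

In this case $\Sigma\to\Stab_{\Lambda_y}(X_y)$ is a holomorphic submersion (Remark~\ref{rem:continuous}), and by (ii) it preserves geometric stability conditions.

\begin{theorem}[\textbf{Arbitrary fibers}]\label{thm:A}
Assume that $y$ is an isolated point of a fiber of some morphism from $Y$ to an abelian variety; this holds for all $y$ if $Y$ has finite Albanese morphism. Then every connected component of $\Stab_\Lambda(X)$ restricts to $X_y$.
\end{theorem}

Write $C^\nu$ for the normalization of $C$. We say that $\pa(Y)$ is \emph{large at $y$} if $\pa(C^\nu)\to\pa(Y)$ has infinite image for every irreducible curve $C\subset Y$ through $y$. Following Koll\'ar \cite{Kol95}, it is \emph{large} if this holds at every point.

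\begin{theorem}[\textbf{Bases with large fundamental group}]\label{thm:B}
If $\pa(Y)$ is large at $y$, then $\Stab^\dagger(X)$ restricts to $X_y$. More generally, so does every component of large volume in the sense of Definition~\ref{def:LV}.
\end{theorem}

This applies whenever $\pi_1(Y)$ is residually finite and the universal cover of $Y$ contains no compact curve. Examples are the smooth compact quotients of bounded symmetric domains by torsion-free lattices. If the domain is irreducible of rank at least two, then every finite \'etale cover of $Y$ has trivial Albanese variety, so none of the results recalled above applies.

At a very general point much less is needed. Say that a variety $Y$ is \emph{not swept out} by a class $\cK$ of varieties if a countable union of proper closed subsets of $Y$ contains the images of all non-constant morphisms $T\to Y$ with $T\in\cK$.

\begin{theorem}[\textbf{Very general fibers}]\label{thm:C}
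Let $Y$ be a smooth connected projective variety. For $y$ outside a countable union of proper closed subsets depending only on $Y$, and for every $f\colon X\to Y$ with $y\in f(X)$, the following hold.
\begin{enumerate}
\item If $Y$ is not swept out by smooth projective varieties $T$ with $H^1(T,\cO_T)=0$, then every connected component of $\Stab_\Lambda(X)$ restricts to $X_y$.
\item If $Y$ is not swept out by smooth projective varieties $T$ with $\pa(T)=1$, then $\Stab^\dagger(X)$, and every component of large volume, restricts to $X_y$.
\end{enumerate}
\end{theorem}

The case $f=\mathrm{id}$ gives the following.

\begin{corollary}\label{cor:geometric}
Let $X$ be a smooth connected projective variety of any dimension. If $\pa(X)$ is large, then every stability condition in $\Stab^\dagger(X)$ is geometric. If $X$ is not swept out by smooth projective varieties with trivial $\pa$, then the skyscraper sheaf of a very general point is stable on the whole of $\Stab^\dagger(X)$.
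\end{corollary}

\begin{remark}
Two natural strengthenings are false. For non-flat $f$ one cannot use the scheme-theoretic fiber (Example~\ref{ex:blowup}), and Theorem~\ref{thm:B} does not hold for all components (Example~\ref{ex:igusa}). Some hypothesis on $(Y,y)$ is also necessary (Example~\ref{ex:P1}). We do not prove a converse to Theorem~\ref{thm:C}. We also leave open whether $\pa(Y)$ can be replaced by the topological fundamental group in Theorem~\ref{thm:B}; this matters only if the latter is not residually finite.
\end{remark}

\subsection{Restricting stability conditions}

The three theorems are cases of Theorem~\ref{thm:main}. As in \cite{Che25} the proof has two steps, but each is carried out differently.

\textbf{Step 1} (Proposition~\ref{prop:set}). The stable factors of an object $F$ supported on the fiber are supported on the fiber. We lift $\sigma$ to finite \'etale covers pulled back from $Y$. There $F$ splits into many pieces, which the Galois group permutes. The number of pieces whose stable factors meet a given generic point is bounded independently of the cover. This bounds the monodromy of the supports of the stable factors.

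\textbf{Step 2} (Propositions~\ref{prop:scheme} and~\ref{prop:stable}). Functions on a neighborhood of $y$ act on the objects supported on the fiber. Resolving the residue field over this ring of functions verifies Polishchuk's criterion \cite{Pol07} for inducing $t$-structures, without any trivialization of $f$.

An analogous phenomenon for semiorthogonal decompositions, over bases with finite Albanese morphism and fibrations built from them, was found by Pirozhkov \cite{Pir23}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation and recalls how to induce stability conditions. Section~\ref{sec:covers} lifts stability conditions to \'etale covers. Section~\ref{sec:restrict} proves the restriction theorem. Section~\ref{sec:app} deduces the results above and gives the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Derived categories}

We will take fibers repeatedly, so from now on $X$ may be a \emph{projective derived scheme}. By this we mean a derived scheme over $\CC$ whose classical truncation $X^{\mathrm{cl}}$ is projective and whose sheaves $\cH^k(\cO_X)$ are coherent. Functors and fiber products are derived. For flat $f$, the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} involve only ordinary schemes.

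Let $\Dqc(X)$ be the presentable stable $\infty$-category of quasi-coherent complexes. Let $\D(X)$ be the full subcategory of objects with finitely many nonzero cohomology sheaves, all coherent on $X^{\mathrm{cl}}$, and let $\K(X)$ be its Grothendieck group. Objects of $\D(X)$ with disjoint supports are orthogonal, and every object decomposes along the connected components of its support. If $g\colon W\to X$ is finite on classical truncations, then it is affine. Hence $g_*$ is conservative and preserves colimits \cite[Section~2.5.1]{SAG}, and $\D(W)=g_*^{-1}\D(X)$.

\begin{notation}
Throughout, $f\colon X\to Y$ is a morphism to an ordinary connected projective scheme. For a closed subset $T\subset Y$, we write $\D_T(X)\subset\D(X)$ for the objects supported on $f^{-1}(T)$. For a vector bundle $V$ on $Y$, we abbreviate $f^*V\otimes E$ to $V\otimes E$.
\end{notation}

\subsection{Stability conditions}

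We refer to \cite{Bri07} for slicings and Harder--Narasimhan (HN) filtrations, and write $\phi^\pm(E)$ for the extreme phases of $E\ne0$. A stability condition $\sigma=(\cP,Z)$ always has the support property for a homomorphism $v\colon\K(X)\to\Lambda$ to a lattice of finite rank. That is, $Z$ factors through $v$, and $\|v(E)\|\le c\,|Z(E)|$ for all semistable $E$. We call $v$ \emph{numerical} if it kills every class $e$ with $\chi(P,e)=0$ for all perfect complexes $P$. We call $\sigma$ \emph{geometric} if all skyscraper sheaves are stable of the same phase.

Each $\cP(\phi)$ is an abelian category of finite length. The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its HN factors. We write $\gr(E)$ for their direct sum, taken with multiplicities. Clearly $\gr(E\oplus E')\simeq\gr(E)\oplus\gr(E')$.

The distance between two slicings is
\begin{equation}\label{eq:distance}
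d(\cP,\cP')=\sup_{E\neq0}\max_\pm|\phi^\pm_{\cP}(E)-\phi^\pm_{\cP'}(E)|
=\inf\{\epsilon\ge0\mid \cP'(\phi)\subset\cP([\phi-\epsilon,\phi+\epsilon])\ \text{for all }\phi\};
\end{equation}
see \cite[Lemma~6.1]{Bri07}. Together with the central charge, it defines the topology of $\Stab_\Lambda(X)$. The map $\sigma\mapsto Z\in\Hom(\Lambda,\CC)$ is a local biholomorphism.

\subsection{Inducing stability conditions}\label{sec:inducing}

Let $g\colon W\to X$ be a finite morphism of projective derived schemes and let $\sigma=(\cP,Z)\in\Stab_\Lambda(X)$. Let $\cC\subset\D(X)$ be a strictly full triangulated subcategory which contains $g_*\D(W)$ and the stable factors of all of its own objects.

For a half-line $I=[\psi,\infty)$ or $I=(\psi,\infty)$, put $\cC_I=\cC\cap\cP(I)$. Let
\[
\cU_I\subset\Dqc(X)\qquad\text{and}\qquad\cV_I\subset\Dqc(W)
\]
be the closures of $\cC_I$ and of $g^*\cC_I$ under colimits and extensions. By \cite[Proposition~1.4.4.11]{HA}, both are the connective parts of $t$-structures. Thus every $F\in\Dqc(W)$ lies in a unique triangle
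\begin{equation}\label{eq:triangle}
F'\to F\to F'',\qquad F'\in\cV_I,\quad F''\in\cV_I^\perp,
\end{equation}
and similarly on $X$. Since $\cC_I[1]\subset\cC_I$, membership in $\cU_I^\perp$ or $\cV_I^\perp$ can be tested on the generators $\cC_I$ or $g^*\cC_I$.

The next lemma is a version of \cite[Theorem~2.1.2]{Pol07}. We recall the proof because our setting is more general.

\begin{lemma}\label{lem:induce}
Assume that $g_*g^*\cC_I\subset\cU_I$ for all $I$. Then $g_*\cV_I\subset\cU_I$ and $g_*\cV_I^\perp\subset\cU_I^\perp$. Moreover, $g^\sharp\sigma=(g_*^{-1}\cP,Z\circ g_*)$ is a stability condition on $\D(W)$ with respect to the image of $v\circ g_*$, and $g_*$ preserves HN filtrations.
\end{lemma}

\begin{proof}
The first inclusion holds because $g_*$ preserves colimits and extensions, and the second holds by adjunction.

Let $F\in\D(W)$. Applying $g_*$ to \eqref{eq:triangle} gives the decomposition of $g_*F$ with respect to $(\cU_I,\cU_I^\perp)$. Cutting the HN filtration of $g_*F$ gives another such decomposition, with terms in $\cC_I$ and $\cP(\RR\setminus I)$. The two agree by uniqueness. So $F',F''\in\D(W)$, with $g_*F'\in\cP(I)$ and $g_*F''\in\cP(\RR\setminus I)$.

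Since $g_*$ is conservative, $g_*F\in\cP(I)$ implies $F\in\cV_I$, and $g_*F\in\cP(\RR\setminus I)$ implies $F\in\cV_I^\perp$. This gives the $\Hom$-vanishing required of a slicing. To construct the HN filtration of $F$, take $I=[\phi^+(g_*F),\infty)$ and use induction on the number of HN factors of $g_*F$. The compatibility with the central charge and the support property are inherited from $\sigma$.
\end{proof}

\begin{remark}\label{rem:continuous}
Suppose that $g^\sharp\sigma$ is a stability condition for all $\sigma$ in a component $\Sigma$. Since $\phi^\pm(F)=\phi^\pm(g_*F)$, the map $g^\sharp$ does not increase the distance \eqref{eq:distance}. On central charges it is the restriction to a sublattice of $\Lambda$, which is linear and surjective. So $g^\sharp$ is a holomorphic submersion on $\Sigma$.
\end{remark}

\section{Constructions on \'etale covers}\label{sec:covers}

\subsection{Lifting stability conditions}

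Let $G$ be a finite group and let $Y_G\to Y$ be a $G$-torsor. Let $V_G$ be the pushforward of $\cO_{Y_G}$ to $Y$. The trace form and the projection formula give
\begin{equation}\label{eq:regular}
V_G^\vee\simeq V_G,\qquad V_G\otimes V_G\simeq V_G^{\oplus|G|}.
\end{equation}
Let $\pi\colon X_G=X\times_YY_G\to X$ be the induced torsor, which need not be connected. The functor $\pi_*$ is both left and right adjoint to $\pi^*$. We have $\pi_*\pi^*\simeq V_G\otimes-$ and $\pi^*\pi_*\simeq\bigoplus_{g\in G}g^*$.

\begin{definition}
A stability condition $\sigma=(\cP,Z)$ on $X$ \emph{lifts to $X_G$} if $V_G\otimes\cP(\phi)\subset\cP(\phi)$ for all $\phi$.
\end{definition}

\begin{lemma}\label{lem:gr}
If $\sigma$ lifts to $X_G$, then $\pi^\sharp\sigma$ is a $G$-invariant stability condition on $X_G$, and $\gr(\pi^*F)\simeq\pi^*\gr(F)$ for all $F\in\D(X)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:induce} applies with $\cC=\D(X)$, and the invariance follows from $\pi_*g^*\simeq\pi_*$; compare \cite{Pol07,MMS09}. Both $\pi_*$ and $\pi^*$ preserve semistable objects of each phase and short exact sequences of them. It therefore suffices to show that $\pi^*S$ is a direct sum of stable objects when $S$ is stable.

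This is Clifford's argument. Choose a stable subobject $S'\subset\pi^*S$ of the same phase. The adjoint map $\pi_*S'\to S$ is nonzero, hence surjective. So $\pi^*S$ is a quotient of the semisimple object $\pi^*\pi_*S'\simeq\bigoplus_g g^*S'$.
\end{proof}

\subsection{Covers coming from abelian varieties}

For smooth $X$, the following invariance goes back to Polishchuk \cite[Section~3.5]{Pol07}. We give a direct proof, which does not use smoothness.

\begin{lemma}\label{lem:pic}
Let $C$ be a smooth connected projective curve and let $\cL$ be a line bundle on $Y\times C$. For every $\sigma\in\Stab_\Lambda(X)$ and $0\ne E\in\D(X)$, the phases $\phi^\pm(\cL_t\otimes E)$ do not depend on $t\in C$.
\end{lemma}

\begin{proof}
Fix $o\in C$. We claim that if $\cL_o\otimes E\in\cP(\phi)$, then $\cL_t\otimes E\in\cP(\phi)$ for all but countably many $t$. Granting this, let $E$ be arbitrary and apply the claim to the HN factors of $\cL_o\otimes E$, twisted by $\cL_o^{-1}$. We get $\phi^\pm(\cL_o\otimes E)=\phi^\pm(\cL_t\otimes E)$ for all but countably many $t$. Since $o$ is arbitrary and $C$ is uncountable, the lemma follows.

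To prove the claim, consider the exact functor
\[
\Phi\colon\D(C)\to\D(X),\qquad \Phi(M)=p_{X*}\bigl(p_X^*E\otimes(f\times\mathrm{id})^*\cL\otimes p_C^*M\bigr).
\]
It satisfies $\Phi(\cO_t)=\cL_t\otimes E$. Fix $\psi$ with $\phi\notin(\psi,\psi+1)$. Let $\cH_\psi^0$ be the cohomology functor of the heart $\cP((\psi,\psi+1])$, and put
\[
\beta(M)=\operatorname{Im}\Bigl(e^{-\sqrt{-1}\pi\psi}\,Z\bigl(\cH^0_\psi\Phi(M)\bigr)\Bigr)\ge0 .
\]
The function $\beta$ is additive on direct sums, and $\beta(M)\le\beta(M')+\beta(M'')$ for every triangle $M'\to M\to M''$. Also, $\beta(M)>0$ if and only if $\Phi(M)$ has an HN factor with phase in $(\psi,\psi+1)$. In particular $\beta(\cO_o)=0$.

We first bound $\beta$ on line bundles $M$ of degree zero. Fix a line bundle $N$ of degree $2g(C)$. Then $M\otimes N$ is generated by two sections, so there is a surjection $(N^{-1})^{\oplus2}\to M$ with kernel $M^{-1}\otimes N^{-2}$. Doing the same for $M^{-1}$, we see that $M$ is the cokernel of a map $(N^{-3})^{\oplus2}\to(N^{-1})^{\oplus2}$. Complexes on $C$ split, so $M$ is a direct summand of the cone of this map. Hence
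\[
\beta(M)\le c:=2\beta(N^{-1})+2\beta(N^{-3}[1]).
\]

Now let $t_1,\dots,t_n$ be distinct points and put $D=\sum t_k$. Use the triangle $\cO(D)\to\bigoplus\cO_{t_k}\to\cO[1]$ and the inclusion $\cO(D-no)\subset\cO(D)$. They give
\[
\sum_k\beta(\cO_{t_k})\le\beta(\cO(D-no))+n\beta(\cO_o)+\beta(\cO[1])\le c+\beta(\cO[1]).
\]
The bound is independent of the points, so $\beta(\cO_t)=0$ for all but countably many $t$. Countably many of the intervals $(\psi,\psi+1)$ cover $\RR\setminus\{\phi\}$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:abelian}
If $Y_G\to Y$ is the pullback of an isogeny $A'\to A$ along a morphism $a\colon Y\to A$ to an abelian variety, then every stability condition on $X$ lifts to $X_G$.
\end{corollary}

\begin{proof}
The bundle $V_G$ is a direct sum of line bundles $a^*P$ with $P\in\Pic^0(A)$. Join $P$ to $\cO_A$ by an irreducible curve in $\Pic^0(A)$, and apply Lemma~\ref{lem:pic} to its normalization.
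\end{proof}

\subsection{Components of large volume}

For a vector bundle $V$ on $Y$, put
\[
\delta_\sigma(V)=\inf\{\epsilon\ge0\mid V\otimes\cP(\phi)\subset\cP([\phi-\epsilon,\phi+\epsilon])\text{ for all }\phi\}\in[0,\infty].
\]
By \eqref{eq:distance}, for $\sigma'=(\cP',Z')$ we have
\begin{equation}\label{eq:lipschitz}
\delta_{\sigma'}(V)\le\delta_\sigma(V)+2d(\cP,\cP').
\end{equation}
For a line bundle $L$ we have $\delta_\sigma(L)=d(\cP,L\otimes\cP)$. Hence $\delta_\sigma(L^{\pm k})\le k\,\delta_\sigma(L)$ for $k\ge1$.

\begin{definition}\label{def:LV}
A connected component $\Sigma\subset\Stab_\Lambda(X)$ is \emph{of large volume} (over $Y$) if $v$ is numerical and $\inf_{\sigma\in\Sigma}\delta_\sigma(L)=0$ for some ample line bundle $L$ on $Y$.
\end{definition}

As in \cite{Li26}, resolutions by powers of $L$ control the effect of other sheaves.

\begin{lemma}\label{lem:resolution}
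Let $L$ be an ample line bundle and $V$ a vector bundle on $Y$. There is a constant $c>0$ such that $\delta_\sigma(V)\le c\,\delta_\sigma(L)$ for all $\sigma$.
\end{lemma}

\begin{proof}
Let $n=\dim Y$. Choose an exact sequence $0\to K\to M^{-n}\to\dots\to M^0\to V\to0$ in which each $M^j$ is a sum of negative powers of $L$. Since $\Ext^{n+1}(V,K)=0$, the bundle $V$ is a direct summand of the complex $M^\bullet$, which lies in non-positive degrees. For $E\in\cP(\phi)$ we get $\phi^-(V\otimes E)\ge\phi-c\,\delta_\sigma(L)$, where $c$ bounds the absolute values of the exponents.

Now apply the construction to $V^\vee$ and dualize. This exhibits $V$ as a summand of a complex of sums of powers of $L$ in non-negative degrees. After enlarging $c$, we get $\phi^+(V\otimes E)\le\phi+c\,\delta_\sigma(L)$.
\end{proof}

\begin{lemma}\label{lem:dagger}
If $X$ is an ordinary projective scheme, then $\Stab^\dagger(X)$ is of large volume over every $Y$.
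\end{lemma}

\begin{proof}
We recall the construction from \cite[Sections~5 and~6]{Li26} and \cite[Sections~4--6]{LLL26}. Let $E$ be an elliptic curve and let $H$ be the product polarization on $E^n$. There is a continuous family of numerical stability conditions on $E^n$, with slicings $\cP^{a,b}$ for $a>0$ and $b\in\RR$. For rational $a,b$, it satisfies
\[
M\otimes\cP^{a,b}=\cP^{a,b+1},\qquad \cP^{m^2a,m^2b}=[m]_*^{-1}\cP^{a,b}.
\]
Here $M$ is any line bundle of numerical class $H$, and $[m]$ is multiplication by $m$. Let $g\colon E^n\to(\PP^1)^n\to\PP^n$ be the quotient map, so that $g^*\cO(1)$ has class $2H$. Let $\iota\colon X\to\PP^n$ be an embedding. For $a\gg0$, the slicings $(g^*\iota_*)^{-1}\cP^{a,0}$ underlie a continuous family of numerical stability conditions $\sigma_a$ on $X$. The component containing this family is $\Stab^\dagger(X)$. One may use the lattice of \cite{LLL26} or, by \cite{Che26}, the whole numerical Grothendieck group.

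From these facts we get
\[
\delta_{\sigma_{m^2}}(\cO_X(1))\le d(\cP^{m^2,0},\cP^{m^2,2})\le d(\cP^{1,0},\cP^{1,2/m^2}),
\]
which tends to zero as $m\to\infty$. Now apply Lemma~\ref{lem:resolution} to the identity of $X$, the ample bundle $\cO_X(1)$ and the bundle $f^*L$.
\end{proof}

\begin{proposition}\label{prop:gap}
Assume that $v$ is numerical, and let $Y_G\to Y$ be any $G$-torsor.
\begin{enumerate}
\item If $\delta_\sigma(V_G)<1$, then $\sigma$ lifts to $X_G$.
\item Every stability condition in a component of large volume lifts to $X_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V=V_G$. Euler characteristics of coherent sheaves on projective schemes are multiplicative in finite \'etale covers \cite[Example~18.3.9]{Ful98}. Apply this to the cohomology sheaves of $P^\vee\otimes E$, for $P$ perfect. We obtain $\chi(P,V\otimes E)=|G|\,\chi(P,E)$, and so $Z(V\otimes E)=|G|\,Z(E)$. This has the following consequence:
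\begin{equation}\label{eq:onesided}
\text{if $E\in\cP(\phi)$ and $V\otimes E\in\cP((\phi-1,\phi])$, then $V\otimes E\in\cP(\phi)$.}
\end{equation}
Indeed, $\operatorname{Im}(e^{-\sqrt{-1}\pi\phi}Z)$ vanishes on $V\otimes E$ and on $\cP(\phi)$, and it is negative on semistable objects with phase in $(\phi-1,\phi)$.

(i) Let $0\ne E\in\cP(\phi)$ and put $\psi=\phi^+(V\otimes E)$. Take the triangle $F\to V\otimes E\to Q$ with $F\in\cP(\psi)$ and $Q\in\cP(<\psi)$. By \eqref{eq:regular}, tensoring with $V$ gives a triangle
\[
V\otimes Q[-1]\to V\otimes F\to(V\otimes E)^{\oplus|G|}.
\]
Since $\delta_\sigma(V)<1$, both outer terms lie in $\cP(\le\psi)$, and $V\otimes F\in\cP(>\psi-1)$. So $V\otimes F\in\cP(\psi)$ by \eqref{eq:onesided}. By \eqref{eq:regular} again,
\[
\Hom(V\otimes F,E)\simeq\Hom(F,V\otimes E)\ne0,
\]
and therefore $\psi\le\phi$. Thus $V\otimes E\in\cP((\phi-1,\phi])$, and \eqref{eq:onesided} gives $V\otimes E\in\cP(\phi)$.

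(ii) By (i), the sets $\{\sigma\mid\delta_\sigma(V)=0\}$ and $\{\sigma\mid\delta_\sigma(V)<1\}$ coincide. By \eqref{eq:lipschitz}, the first is closed and the second is open. By Lemma~\ref{lem:resolution}, the second meets every component of large volume.
\end{proof}

For smooth varieties, the relation between the stability manifolds of $X$ and $X_G$ is studied in \cite{MMS09,Del23,DHL23}. What we need from Proposition~\ref{prop:gap} is that one component lifts to all covers at once.

\section{Restricting stability conditions}\label{sec:restrict}

\subsection{Set-theoretic restriction}

Let $\rho\colon\pa(Y)\to\Pi$ be a continuous homomorphism to a profinite group. Each finite continuous quotient $G$ of $\Pi$ defines a $G$-torsor $Y_G\to Y$. For a connected scheme $W$ over $Y$, the \emph{monodromy} of $W$ is the image of $\pa(W)$ in $\Pi$, which is defined up to conjugation.

For a dominant morphism $W'\to W$ of normal varieties, the image of $\pa(W')$ has finite index in $\pa(W)$. So $W'$ has finite monodromy if and only if $W$ does.

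\begin{definition}
A connected closed subset $T\subset Y$ is \emph{$\rho$-isolated} if it has finite monodromy, and $C^\nu$ has infinite monodromy for every irreducible curve $C\subset Y$ which meets $T$ and is not contained in $T$.
\end{definition}

\begin{example}\label{ex:isolated}
Let $a\colon Y\to A$ be a morphism to an abelian variety and let $\rho=a_*$. If $a$ does not contract $C$, then $C^\nu$ does not lift to the universal cover of $A$. Its fundamental group then has nonzero image in the lattice $\pi_1(A)$, so its monodromy is infinite. Hence every connected component of a fiber of $a$ is $\rho$-isolated.
\end{example}

\begin{proposition}\label{prop:set}
Let $T\subset Y$ be $\rho$-isolated. Assume that $\sigma$ lifts to $X_G$ for every finite continuous quotient $G$ of $\Pi$. Then all stable factors of an object $F\in\D_T(X)$ lie in $\D_T(X)$.
\end{proposition}

\begin{proof}
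Let $h$ be the order of the monodromy of $T$. Let $W$ be an irreducible component of $\supp\gr(F)$, with generic point $\eta$, and put
\[
\ell=\sum_k\operatorname{length}\cH^k(\gr F)_\eta .
\]
This is a positive integer. We claim that the monodromy of $W^\nu$ has order at most $\ell h$.

Fix a finite quotient $G$, and let $T_\alpha$ be the connected components of the preimage of $T$ in $Y_G$. The group $G$ permutes them, with stabilizers of order at most $h$. We have $\pi^*F=\bigoplus_\alpha F_\alpha$ with $F_\alpha$ supported over $T_\alpha$, and $g^*F_{g\alpha}\simeq F_\alpha$. Lemma~\ref{lem:gr} gives
\begin{equation}\label{eq:split}
\pi^*\gr(F)\simeq\bigoplus_\alpha\gr(F_\alpha),\qquad g^*\gr(F_{g\alpha})\simeq\gr(F_\alpha).
\end{equation}
Choose a point $\eta'\in X_G$ over $\eta$, and let $G_{\eta'}$ be its stabilizer. Since $\pi$ is \'etale, the cohomology of $\pi^*\gr(F)$ has total length $\ell$ at $\eta'$. By \eqref{eq:split}, the set
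\[
\{\alpha\mid\eta'\in\supp\gr(F_\alpha)\}
\]
is nonempty, has at most $\ell$ elements, and is preserved by $G_{\eta'}$. The orbit--stabilizer formula gives $|G_{\eta'}|\le\ell h$. Up to conjugation, $G_{\eta'}$ is the image in $G$ of the absolute Galois group of $\CC(W)$, which is also the image of $\pa(W^\nu)$. The bound does not depend on $G$, so the claim follows.

Suppose that $W$ meets $f^{-1}(T)$ but is not contained in it. Choose an irreducible curve in $W^\nu$ through a point over $T$ and a point not over $T$. Its image is a curve $C\subset Y$ which meets $T$ and is not contained in $T$. By the claim, $C^\nu$ has finite monodromy, which is a contradiction. So every component of $\supp\gr(F)$ is either contained in $f^{-1}(T)$ or disjoint from it. Stable objects are indecomposable, so the same alternative holds for the support of each stable factor of $F$.

Finally, let $S$ be a stable subobject of the first HN factor of $F$. The map $S\to F$ is nonzero, so $S\in\D_T(X)$. Its cone lies in $\D_T(X)$, and the stable factors of the cone are the remaining stable factors of $F$. We conclude by induction on their number.
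\end{proof}

\subsection{Scheme-theoretic restriction}

Call a closed subscheme $T\subset Y$ a \emph{local fiber} if there are an open subscheme $U\subset Y$, a finitely generated $\CC$-algebra $R$ and a flat morphism $q\colon U\to\Spec R$, such that $T$ is the fiber of $q$ over a maximal ideal $\fm$. Every closed point is a local fiber: take for $q$ the identity of an affine neighborhood.

\begin{proposition}\label{prop:scheme}
Let $T\subset Y$ be a local fiber and let $i\colon X_T=X\times_YT\to X$ be the inclusion. Assume that $\D_T(X)$ contains the $\sigma$-stable factors of all of its objects. Then Lemma~\ref{lem:induce} applies to $i$ and $\cC=\D_T(X)$. In particular, $i^\sharp\sigma$ is a stability condition on $\D(X_T)$.
\end{proposition}

\begin{proof}
Let $j\colon f^{-1}(U)\to X$ be the open immersion. For $E\in\D_T(X)$ and a complex of $R$-modules $M$, put
\[
M\star E=j_*\bigl((q\circ f)^*M\otimes j^*E\bigr)\in\Dqc(X).
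\]
The functor $-\star E$ is exact and preserves colimits. The support of $E$ is closed in $X$ and contained in $f^{-1}(U)$, so $R\star E\simeq E$. Since $q$ is flat, we have $q^*(R/\fm)\simeq\cO_T$. Base change and the projection formula then give $(R/\fm)\star E\simeq i_*i^*E$.

Every complex of $R$-modules with cohomology in non-positive degrees is obtained from $R$ by colimits and extensions. Consequently,
\begin{equation}\label{eq:connective}
M\star E\in\cU_I\qquad\text{if $E\in\cC_I$ and $H^k(M)=0$ for $k>0$.}
\end{equation}
The case $M=R/\fm$ is the hypothesis of Lemma~\ref{lem:induce}.
\end{proof}

\subsection{Pushforward of stable objects}

For trivial families, statements of the following kind appear in \cite[Corollary~1.8]{Che25} and \cite[Lemma~5.16]{OY26}.

\begin{proposition}\label{prop:stable}
Under the assumptions of Proposition~\ref{prop:scheme}, the functor $i_*$ gives a bijection between isomorphism classes of $i^\sharp\sigma$-stable objects and isomorphism classes of $\sigma$-stable objects in $\D_T(X)$.
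\end{proposition}

\begin{proof}
Let $E\in\D_T(X)$ be stable of phase $\phi$, and put $I=(\phi,\infty)$. Then $E[1]\in\cC_I$ and $E\in\cU_I^\perp$. The ring $R$ acts on $E\simeq R\star E$. An element of $\fm$ acts nilpotently on the finitely many cohomology sheaves of $E$, hence on $E$. Since $\End(E)$ is a division ring, it acts by zero.

Let $K=[R^{\oplus r}\to R]$ be the complex in degrees $-1,0$ given by generators of $\fm$. By the above,
\[
K\star E\simeq E\oplus E^{\oplus r}[1].
\]
The fiber $N$ of $K\to R/\fm$ has cohomology only in degree $-1$. So $N\star E\simeq N[-1]\star E[1]$ lies in $\cU_I$ by \eqref{eq:connective}. For $Q\in\cU_I^\perp$ we obtain natural isomorphisms
\[
\Hom(i_*i^*E,Q)\simeq\Hom(K\star E,Q)\simeq\Hom(E,Q).
\]
In other words, the $\cU_I^\perp$-part of $i_*i^*E$ is $E$.

Let $F_E$ be the $\cV_I^\perp$-part of $i^*E$. By Lemma~\ref{lem:induce}, we have $i_*F_E\simeq E$. So $F_E$ lies in $\D(X_T)$ and is semistable of phase $\phi$. It is stable, because $i_*$ is exact and conservative on semistable objects of phase $\phi$. Every $i^\sharp\sigma$-semistable $F$ of phase $\phi$ lies in $\cV_I^\perp$, and therefore
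\begin{equation}\label{eq:adjunction}
\Hom(F_E,F)\simeq\Hom(i^*E,F)\simeq\Hom(E,i_*F).
\end{equation}

Conversely, let $F$ be $i^\sharp\sigma$-stable of phase $\phi$. Choose a stable subobject $E\subset i_*F$ in $\cP(\phi)$. By assumption $E\in\D_T(X)$. By \eqref{eq:adjunction} there is a nonzero map $F_E\to F$, and it must be an isomorphism. Hence $i_*F\simeq E$ is stable, and $E\mapsto F_E$ is inverse to $i_*$.
\end{proof}

\subsection{The restriction theorem}

The two steps can be repeated, each time with the fundamental group of the smaller base.

\begin{definition}
A \emph{tower at $y\in Y$} is a chain of connected closed subschemes
\[
Y=Y_0\supset Y_1\supset\dots\supset Y_m=\{y\}
\]
in which each $Y_{k+1}$ is a local fiber in $Y_k$ and is $\rho_k$-isolated for some $\rho_k\colon\pa(Y_k)\to\Pi_k$. The tower is \emph{abelian} if each $\rho_k$ is induced by a morphism from $Y_k$ to an abelian variety.
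\end{definition}

For instance, the total space of a Kodaira fibration has an abelian tower at every point, whether or not its Albanese morphism is finite.

\begin{theorem}\label{thm:main}
Let $\Sigma\subset\Stab_\Lambda(X)$ be a connected component and let $y\in f(X)$ be a closed point. Assume either that there is an abelian tower at $y$, or that there is a tower at $y$ and $\Sigma$ is of large volume. Then $\Sigma$ restricts to $X_y$.
\end{theorem}

\begin{proof}
We use induction on the length $m$ of the tower; the case $m=0$ is trivial. Every $\sigma\in\Sigma$ lifts to all the covers defined by $\rho_0$. This is Corollary~\ref{cor:abelian} in the first case and Proposition~\ref{prop:gap} in the second. Let $i_1\colon X_1=X\times_YY_1\to X$ be the inclusion. By Propositions~\ref{prop:set}, \ref{prop:scheme} and~\ref{prop:stable}, $i_1^\sharp\sigma$ is a stability condition, and its stable objects correspond bijectively to the $\sigma$-stable objects in $\D_{Y_1}(X)$.

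By Remark~\ref{rem:continuous}, $i_1^\sharp\Sigma$ lies in one component $\Sigma_1$. If $\Sigma$ is of large volume over $Y$, then $\Sigma_1$ is of large volume over $Y_1$. Indeed, $v\circ i_{1*}$ is numerical because $\chi(P,i_{1*}F)=\chi(i_1^*P,F)$, and the projection formula gives
\[
\delta_{i_1^\sharp\sigma}(L|_{Y_1})\le\delta_\sigma(L).
\]
So the induction hypothesis applies to $X_1\to Y_1$ and $\Sigma_1$. Since $X_1\times_{Y_1}\{y\}=X_y$ and $i_{1*}$ preserves supports, the theorem follows.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Finite Albanese morphisms and large fundamental groups}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Apply Theorem~\ref{thm:main} to the chain $Y\supset\{y\}$. In Theorem~\ref{thm:A}, this is an abelian tower by Example~\ref{ex:isolated}. In Theorem~\ref{thm:B}, it is a tower with $\rho_0=\mathrm{id}$, and $\Stab^\dagger(X)$ is of large volume by Lemma~\ref{lem:dagger}.
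\end{proof}

\subsection{Very general fibers}

Let $Y$ be smooth, connected and projective. We use the algebraic Shafarevich map of Koll\'ar \cite[Theorem~4.1]{Kol93}; see also \cite{Cam94} and \cite[Chapter~3]{Kol95}. It consists of a dense open subset $U\subset Y$ and a proper surjection $q\colon U\to S$ with connected fibers, with the following property. There is a countable union $\Xi_0\supset Y\setminus U$ of proper closed subsets such that, for every irreducible closed $W\not\subset\Xi_0$,
\begin{equation}\label{eq:shafarevich}
q(W\cap U)\text{ is a point}\iff\pa(W^\nu)\to\pa(Y)\text{ has finite image}.
\end{equation}
After shrinking $S$ and enlarging $\Xi_0$, we may assume that $S$ is smooth and affine and that $q$ is smooth.

\begin{lemma}\label{lem:shafarevich}
Every fiber $T$ of $q$ which is not contained in $\Xi_0$ is $\rho$-isolated for $\rho=\mathrm{id}$.
\end{lemma}

\begin{proof}
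The fiber $T$ is smooth and connected, and it has finite monodromy by \eqref{eq:shafarevich}. Let $C$ be an irreducible curve meeting $T$ such that $C^\nu$ has finite monodromy. Let $C^\circ\subset C^\nu$ be the preimage of $U$, and put $W'=U\times_SC^\circ$.

The morphism $W'\to C^\circ$ is smooth and proper with connected fibers. It has a section, and one of its fibers is $T$. So $\pa(W')$ is generated by the image of $\pa(T)$, which is a normal subgroup, and by $\pa(C^\circ)$. Hence $W'$ has finite monodromy. So does $W^\nu$, where $W$ is the closure of the image of $W'$ in $Y$. Since $W$ contains $T$, it is not contained in $\Xi_0$, and \eqref{eq:shafarevich} gives $W=T$. But $W$ also contains $C$, so $C\subset T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cK$ be the class of varieties in (i) or in (ii). Let $\Xi$ be any countable union of proper closed subsets which contains the images of all non-constant morphisms from members of $\cK$. We first show that some point outside $\Xi$ admits a tower, which is abelian in case (i). We use induction on $\dim Y$; the case of a point is trivial.

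In case (i), we have $Y\notin\cK$, so the Albanese morphism is not constant. Let $q$ be its Stein factorization, restricted to a smooth affine open subset of the target over which it is smooth. In case (ii), the group $\pa(Y)$ is infinite, since otherwise a finite \'etale cover of $Y$ would belong to $\cK$. Let $q$ be the Shafarevich map, which is not constant by \eqref{eq:shafarevich}.

Let $Y_1$ be a very general fiber of $q$. It is a smooth connected local fiber of dimension less than $\dim Y$, and it is not contained in any of the closed subsets making up $\Xi$. It is isolated by Example~\ref{ex:isolated} in case (i), and by Lemma~\ref{lem:shafarevich} in case (ii). The induction hypothesis for $Y_1$ and $\Xi\cap Y_1$ provides the rest of the tower.

Now choose a countable algebraically closed field $k\subset\CC$ over which $Y$ is defined. Call a point \emph{$k$-generic} if it lies on none of the countably many proper closed subsets defined over $k$. Adding these subsets to $\Xi$, we find a $k$-generic point which admits a tower. The $k$-generic points correspond to the $k$-embeddings $k(Y)\to\CC$, so $\operatorname{Aut}(\CC/k)$ permutes them transitively. Conjugation by a field automorphism preserves flatness, algebraic fundamental groups and abelian varieties. It therefore takes towers to towers, and abelian towers to abelian towers. So every $k$-generic point admits a tower of the required kind, and Theorem~\ref{thm:main} and Lemma~\ref{lem:dagger} apply.
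\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
Take $f=\mathrm{id}$ in Theorem~\ref{thm:B} and in Theorem~\ref{thm:C}(ii). The object $\CC$ is stable for every stability condition on a point, so $\cO_x$ is stable by Definition~\ref{def:restricts}(ii). If all skyscraper sheaves are stable for a numerical stability condition, then they have the same phase by \cite[Proposition~2.9]{FLZ22}.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{example}[Rational curves]\label{ex:P1}
Let $f\colon\PP^1\to Y$ be non-constant and let $y=f(x)$. The space $\Stab(\PP^1)$ is connected, and it contains stability conditions for which the HN factors of $\cO_x$ are $\cO(1)$ and $\cO[1]$; see \cite{Oka06}. These factors are not supported on a fiber. So $\Stab^\dagger(\PP^1)$ does not restrict to the fiber over $y$.
\end{example}

\begin{example}[Non-flat morphisms]\label{ex:blowup}
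Let $f\colon X\to A$ be the blow-up of a point $y$ of an abelian surface. The scheme-theoretic fiber is the exceptional curve $C\simeq\PP^1$. With $N=\cO_C(-1)$, we have $\D(X)=\langle N,f^*\D(A)\rangle$.

Take a stability condition on $A$ whose heart $\cA$ consists of complexes in degrees $-1,0$, and for which $\cO_y$ is stable of phase $1$; see \cite{Bri08}. The objects of $f^*\cA$ have cohomology in degrees at least $-3$, so $\Hom(N[5],f^*\cA[k])=0$ for $k\le1$. Therefore $N[5]$ and $f^*\cA$ generate the heart of a bounded $t$-structure \cite[Lemma~2.1]{CP10}, and this heart is the direct sum of the two pieces. Setting $Z(N[5])=-1$ gives a numerical stability condition on $X$.

The complex $f^*\cO_y$ has cohomology sheaves $N$ and $\cO_C$, in degrees $-1$ and $0$. Hence
\[
f^*\cO_y\to\cO_C\to N[2]
\]
is the HN filtration of $\cO_C$, with phases $1$ and $-2$. The object $f^*\cO_y$ is indecomposable, whereas every complex on $\PP^1$ is the sum of its shifted cohomology sheaves. So this filtration does not come from $\D(C)$. Thus Theorem~\ref{thm:A} fails if the derived fiber is replaced by $C$.
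\end{example}

\begin{example}[Other components]\label{ex:igusa}
Let $A=E_1\times E_2\times E_3$ be a product of elliptic curves, and let $t_k\in E_k$ be points of order two. The involutions
\[
(z_1,z_2,z_3)\mapsto(z_1+t_1,-z_2,-z_3),\qquad(z_1,z_2,z_3)\mapsto(-z_1,z_2+t_2,-z_3+t_3)
\]
generate a free action of $(\ZZ/2)^2$. The quotient $p\colon A\to Y$ is Igusa's threefold, and $\pa(Y)$ is large. The action fixes the holomorphic $3$-form and no nonzero holomorphic $1$-form or $2$-form. So $\cO_Y$ is spherical. Let $\Phi$ be its spherical twist \cite{ST01}, which satisfies $\Phi(\cO_Y)\simeq\cO_Y[-2]$.

Let $V=p_*P$ for a nontrivial $P\in\Pic^0(A)$. Then $H^*(Y,V)=0$, so $\Phi(V)\simeq V$. For every $y\in Y$ and every $k$, it follows that
\[
\Hom(V,\Phi^k\cO_y)\ne0,\qquad\Hom(\Phi^k\cO_y,\cO_Y[3-2k])\ne0.
\]
For any numerical stability condition $\sigma$ on $Y$, this gives
\[
\phi^+(\Phi^k\cO_y)\ge\phi^-(V),\qquad\phi^-(\Phi^k\cO_y)\le\phi^+(\cO_Y)+3-2k.
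\]
So for $k\gg0$, no skyscraper sheaf is semistable for the numerical stability condition $\Phi^{-k}\sigma$. It restricts to no fiber of $\mathrm{id}\colon Y\to Y$. Thus the hypothesis on the component cannot be removed from Theorem~\ref{thm:B} or from Theorem~\ref{thm:C}(ii).
\end{example}

\end{document}
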